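\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hel}{\mathsf H}
\newcommand{\Jef}{\mathsf J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ncyl}{\mathcal N_{cyl}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Id}{Id}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
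\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}

\title{A short proof of the Hellinger bound for noisily observed\\ stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a linear stochastic evolution equation whose solution is observed in additive white noise. For two normal generators, which need not commute, Pasemann and Rei\ss{} have bounded the Hellinger distance between the observation laws by Hilbert-Schmidt norms on the state space. We give a short and self-contained proof of their theorem. The difference of the covariance operators is factorised in such a way that only finite covariance matrices have to be inverted, and all estimates on the semigroups reduce to two norms of a scalar convolution operator. The argument also bounds the symmetrised Kullback-Leibler divergence, improves the constants by a factor of four and does not require the generators to be sectorial.
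\end{abstract}

\section{Introduction}

Linear stochastic partial differential equations (SPDEs), such as the stochastic heat equation with an unknown diffusivity $\theta$, are instances of the evolution equation
\begin{equation}\label{EqX}
dX_t=A_\theta X_t\,dt+dW_t,\quad t\in[0,T],\quad X_0=0,
\end{equation}
on a separable real Hilbert space $H$. Here $A_\theta$ generates a strongly continuous semigroup and $W$ is a cylindrical Brownian motion. A standard model for imprecise measurements of $X$ is
\begin{equation}\label{EqY}
dY_t=BX_t\,dt+\eps\,dV_t,\quad t\in[0,T],
\end{equation}
with a bounded operator $B$ on $H$, a noise level $\eps\ge0$ and a second cylindrical Brownian motion $V$, independent of $W$. To show that $\theta$ cannot be estimated beyond a certain precision, one looks for distant parameters $\theta_0,\theta_1$ whose observation laws $\PP_0,\PP_1$ have a small Hellinger distance $\Hel(\PP_0,\PP_1)$, see \citet[Chapter 2]{Tsyb}.

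Without measurement noise, conditions for the equivalence of such laws go back to \citet{Pes} and \citet{HuRo}. For local measurements, \citet{ATW} obtain lower bounds from the reproducing kernel Hilbert space of $X$. For the model \eqref{EqY} the central result is due to \citet[Theorem 3.9]{PR}. Writing $A_j=A_{\theta_j}$, it states for normal generators with real parts $R_j$ that
\begin{equation}\label{EqIntro}
\Hel^2(\PP_0,\PP_1)\le c\sum_{j=0}^1\norm{M_{1-j}(A_1-A_0)F(R_j)M_j}_{HS}^2,\qquad c=\tfrac12.
\end{equation}
The explicit function $F$ accounts for the observation time, and the explicit contractions $M_j$ damp the modes which are hidden by the noise. All minimax lower bounds in that paper are derived from \eqref{EqIntro}, including the one which matches the rate of the diffusivity estimator in \citet{PR24}.

Our aim is a short proof of \eqref{EqIntro}. The idea is as follows. Let $S_j$ be the convolution with the semigroup of $A_j$. Under $\PP_j$, the observation tested against a function $g$ has variance
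\[
\scapro{Q_jg}{g}=\norm{S_j^\ast B^\ast g}^2+\eps^2\norm g^2 .
\]
On a mode with strong damping $S_j$ is small, so the second term controls a large multiple of the first. This shows that the variance dominates $\norm{U_jg}^2$, where $U_j=M_j^{-1}S_j^\ast B^\ast$. Splitting off these two operators from the covariance difference gives
\[
Q_1-Q_0=U_0^\ast KU_1,
\]
and $\norm K_{HS}^2$ is at most the sum in \eqref{EqIntro}. A trace identity for Gaussian vectors shows that the distance between the laws is controlled by the middle factor $K$ alone.

\begin{table}[ht]\centering\small
\begin{tabular}{|l|p{6.1cm}|p{4.4cm}|}
\hline
Step & \citet{PR} & Present proof\\\hline
Gaussian laws & Feldman-H\'ajek diagonalisation under a range condition (Lemma 2.2, Prop.~2.3) & trace identity for matrices (Prop.~\ref{PropGauss})\\\hline
Norm of $R_jS_j$ & covariance kernel, traces and tensor products (Lemma 3.4, Prop.~3.5, Cor.~3.6) & scalar convolution (Lemma~\ref{LemScalar})\\\hline
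Measurement noise & inversion of operator inequalities, $\eps=0$ separately (Lemmas 3.8, C.2) & direct variance bound for all $\eps\ge0$ (Lemma~\ref{LemOp}(a))\\\hline
Perturbation & regularity in $H$-valued Sobolev spaces (Prop.~3.7) & variation of constants for classical solutions\\\hline
\end{tabular}
\caption{The steps of the original proof and their replacements.}\label{TabSteps}
\end{table}

Table \ref{TabSteps} compares the two proofs. Besides being shorter, the new one gives more: Theorem \ref{ThmMain} establishes \eqref{EqIntro} with $c=1/8$, bounds the symmetrised Kullback-Leibler divergence as well, and drops the original sectoriality hypothesis $\dom(A_j)=\dom(R_j)$.

The weights in \eqref{EqIntro} are those of \citet{PR}. From that paper we also take the idea of expanding $Q_1-Q_0$ by means of both perturbation identities $S_1-S_0=S_0(A_1-A_0)S_1=S_1(A_1-A_0)S_0$. The analogy with a scalar convolution is pointed out there too, and here it becomes the proof. Comparing Gaussian measures through the divergence of \citet{Jef} on finite-dimensional marginals is a classical method, see \citet{Haj} and \citet{She}. Our Proposition \ref{PropGauss} is an operator form of the known criterion that the covariance difference should lie in the tensor product of the two reproducing kernel Hilbert spaces, compare \citet{Par}. None of these results is assumed below.

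In Section \ref{SecGauss} we prove the Gaussian inequality. Section \ref{SecSEE} constructs the factorisation and deduces the theorem. Notation is collected in Appendix \ref{SecNotation}.

\section{Divergence bounds for cylindrical Gaussian measures}\label{SecGauss}

For probability measures $\PP_0,\PP_1$ with densities $p_0,p_1$ with respect to some measure $\mu$, the squared Hellinger distance and the symmetrised Kullback-Leibler divergence are
\[
\Hel^2(\PP_0,\PP_1)=\int(\sqrt{p_1}-\sqrt{p_0})^2\,d\mu,\qquad
\Jef(\PP_0,\PP_1)=\int(p_1-p_0)\log\frac{p_1}{p_0}\,d\mu .
\]
Neither depends on $\mu$. The second integrand is nonnegative. It is read as $0$ where both densities vanish and as $\infty$ where exactly one does, so that laws with finite divergence are equivalent. For $a,b>0$ the Cauchy-Schwarz inequality gives $4(\sqrt a-\sqrt b)^2=(\int_b^at^{-1/2}dt)^2\le(a-b)\log(a/b)$, whence
\begin{equation}\label{EqHJ}
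\Hel^2(\PP_0,\PP_1)\le\tfrac14\Jef(\PP_0,\PP_1).
\end{equation}

Let $\cG$ be a separable real Hilbert space and $Q\succcurlyeq0$ a bounded operator on $\cG$. We denote by $\Ncyl(0,Q)$ the law on $\R^{\cG}$ of a centred Gaussian process $(Y(g))_{g\in\cG}$ with covariance $\E[Y(g)Y(h)]=\scapro{Qg}{h}$.

\begin{proposition}\label{PropGauss}
Let $\PP_j=\Ncyl(0,Q_j)$, $j=0,1$. Suppose that there are bounded operators $U_0,U_1$ and a Hilbert-Schmidt operator $K$ on $\cG$ with
\begin{equation}\label{EqFactor}
Q_1-Q_0=U_0^\ast KU_1\quad\text{and}\quad\norm{U_jg}^2\le\scapro{Q_jg}{g},\quad g\in\cG,\ j=0,1.
\end{equation}
Then $\Jef(\PP_0,\PP_1)\le\frac12\norm K_{HS}^2$.
\end{proposition}

\begin{proof}
By \eqref{EqFactor}, $Q_1g=0$ implies $U_1g=0$ and hence $Q_0g=0$. The adjoint identity gives the converse, so $Q_0$ and $Q_1$ have the same kernel. Let $(g_k)$ be an orthonormal basis of its orthogonal complement and define $E:\R^n\to\cG$ by $Ey=\sum_{k\le n}y_kg_k$. Under $\PP_j$ the vector $(Y(g_k))_{k\le n}$ has the invertible covariance matrix $\Sigma_j=E^\ast Q_jE$, and $C_j=U_jE\Sigma_j^{-1/2}$ is a contraction by \eqref{EqFactor}. Up to an additive constant, the log-likelihood ratio of the two laws on $\R^n$ is $\frac12y^\top(\Sigma_0^{-1}-\Sigma_1^{-1})y$. Their divergence is therefore
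\begin{align*}
\Jef_n&=\tfrac12\trace\big((\Sigma_0^{-1}-\Sigma_1^{-1})(\Sigma_1-\Sigma_0)\big)
=\tfrac12\norm{\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_1^{-1/2}}_{HS}^2\\
&=\tfrac12\norm{C_0^\ast KC_1}_{HS}^2\le\tfrac12\norm K_{HS}^2 .
\end{align*}
Now take $\mu=\PP_0+\PP_1$. We have $Y(g)=\sum_k\scapro g{g_k}Y(g_k)$ in $L^2(\mu)$ for every $g\in\cG$, so the $Y(g_k)$ generate the whole $\sigma$-field up to $\mu$-null sets. By martingale convergence, the $\mu$-densities of $\PP_j$ on $\sigma(Y(g_1),\ldots,Y(g_n))$ tend to $p_j$ almost everywhere. Fatou's lemma yields $\Jef(\PP_0,\PP_1)\le\sup_n\Jef_n$.
\end{proof}

\section{Noisy observations of stochastic evolution equations}\label{SecSEE}

We fix $T>0$ and $\eps\ge0$. Operators on $H$ act pointwise in time on $L^2(H)=L^2([0,T];H)$. We work in the following setting.

\begin{assumption}\label{Ass}\
\begin{enumerate}
\item $A_0$ and $A_1$ are normal operators with a common domain $\cD$, and they generate strongly continuous semigroups. In particular, the real parts $R_j=\Re(A_j)$ are bounded from above.
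\item For $j=0,1$ there is an injective selfadjoint operator $\bar B_j\succcurlyeq0$ which commutes with $A_j$ and satisfies $\bar B_j^2\succcurlyeq B^\ast B$ or, equivalently, $\norm{\bar B_j^{-1}B^\ast}\le1$.
\end{enumerate}
\end{assumption}

The solution of \eqref{EqX} is $X_t=\int_0^te^{(t-s)A_j}dW_s$, understood in the cylindrical sense. Define
\[
S_ju(t)=\int_0^te^{(t-s)A_j}u(s)\,ds,\quad u\in L^2(H).
\]
For $g\in L^2(H)$ the stochastic Fubini theorem \citep[Chapter 4]{DPZ} gives $\int_0^T\scapro{g}{dY}=\int_0^T\scapro{S_j^\ast B^\ast g}{dW}+\eps\int_0^T\scapro g{dV}$. By It\^o's isometry the observation law is thus
\begin{equation}\label{EqQ}
\PP_j=\Ncyl(0,Q_j)\quad\text{with}\quad Q_j=\eps^2\Id+BS_jS_j^\ast B^\ast\text{ on }L^2(H).
\end{equation}

To describe the weights, put
\[
f(x)=\Big(\int_0^1\!\!\int_0^te^{xv}\,dv\,dt\Big)^{1/2},\qquad
\alpha_j^2=\tfrac34+\tfrac14e^{2T\norm{(R_j)_+}},\qquad
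\abs r_{T^{-1}}=\abs r\vee T^{-1},
\]
so that $x^2f(x)^2=e^x-1-x$ and $\alpha_j\ge1$. The theorem has two parts. We treat them at once by making either of the choices
\begin{align*}
\text{(I)}\quad&\rho_j(r)=\abs r/\alpha_j,&&F(r)=Tf(2Tr);\\
\text{(II)}\quad&\rho_j(r)=\abs r_{T^{-1}},&&F(r)=(T/2)^{1/2}\abs r_{T^{-1}}^{-1/2},\qquad\text{provided }R_0,R_1\preccurlyeq0,
\end{align*}
and setting
\[
M_j=\big(\eps^2\rho_j(R_j)^2\bar B_j^{-2}+\Id\big)^{-1/2}.
\]
The functions $\rho_j$ and $F$ control the two natural norms of the scalar convolution operator
\[
s_\lambda u(t)=\int_0^te^{\lambda(t-s)}u(s)\,ds,\quad u\in L^2([0,T];\C).
\]

\begin{lemma}\label{LemScalar}
For $\lambda$ in the spectrum of $A_j$ and $r=\Re(\lambda)$ we have $\rho_j(r)\norm{s_\lambda}\le1$ and $\norm{s_\lambda}_{HS}\le F(r)$.
\end{lemma}

\begin{proof}
Integrating the squared modulus of the kernel gives $\norm{s_\lambda}_{HS}^2=\int_0^T\!\int_0^te^{2rv}\,dv\,dt=T^2f(2Tr)^2$. For $r\le0$ this is at most $\frac T2(T\wedge\abs r^{-1})$, and Young's convolution inequality shows $\norm{s_\lambda}\le\int_0^Te^{rv}dv\le T\wedge\abs r^{-1}$. This covers both choices. For $r>0$ only (I) occurs, and
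\[
r^2\norm{s_\lambda}^2\le r^2\norm{s_\lambda}_{HS}^2=\tfrac14(e^{2rT}-1-2rT)\le\alpha_j^2.\qedhere
\]
\end{proof}

Two standard facts transfer these bounds to $H$. The first is the spectral theorem for commuting normal operators, see \citet[Section 1.4]{Fol}, applied to the resolvents of $A_j$ and $\bar B_j$. For each fixed $j$ it identifies the complexification of $H$ unitarily with a $\sigma$-finite space $L^2(\Omega,\nu)$, on which $A_j$ and $\bar B_j$ multiply by functions $\lambda(\omega)\in\C$ and $b(\omega)>0$. Then $S_j$ acts on each section $u_\omega=u(\cdot,\omega)$ as $s_{\lambda(\omega)}$.

The second is that an integral operator on $L^2(H)$ with kernel $k$ has squared Hilbert-Schmidt norm $\int_0^T\!\int_0^T\norm{k(t,s)}_{HS}^2\,ds\,dt$. This is the familiar scalar formula, summed over the matrix entries of $k$ in an orthonormal basis $(e_n)$ of $H$.

\begin{lemma}\label{LemOp}
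For $j=0,1$ the following hold.
\begin{enumerate}
\item There is a bounded operator $U_j$ on $L^2(H)$ with $S_j^\ast B^\ast=M_jU_j$ and $\norm{U_jg}^2\le\scapro{Q_jg}g$ for all $g\in L^2(H)$.
\item The operator $\Phi_j(v)=F(R_j)^{-1}e^{vA_j}$ is bounded for $v>0$. For every Hilbert-Schmidt operator $G$ on $H$, the integral operator with kernel $G\Phi_j(t-s){\bf 1}(s<t)$ has Hilbert-Schmidt norm at most $\norm G_{HS}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the spectral representation and write $r=\Re(\lambda)$.

For (a) let $p=S_j^\ast B^\ast g$ and $h=\bar B_j^{-1}B^\ast g$, so that $\norm h\le\norm g$ and $p_\omega=b\,s_\lambda^\ast h_\omega$. Lemma \ref{LemScalar} gives $\rho_j(r)b^{-1}\norm{p_\omega}\le\norm{h_\omega}$ and thus
\[
\norm{M_j^{-1}p}^2=\int_\Omega\big(1+\eps^2\rho_j(r)^2b^{-2}\big)\norm{p_\omega}^2\,d\nu\le\norm p^2+\eps^2\norm g^2=\scapro{Q_jg}g .
\]
In particular $p$ lies in the domain of $M_j^{-1}$, and we may take $U_jg=M_j^{-1}p$.

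In (b), $\Phi_j(v)$ is bounded because $F$ is positive and continuous with $F(r)^2\abs r\to T/2$ as $r\to-\infty$. For $x\in H$, Lemma \ref{LemScalar} gives
\[
\int_0^T\!\!\int_0^t\norm{\Phi_j(t-s)^\ast x}^2\,ds\,dt=\int_\Omega F(r)^{-2}\norm{s_\lambda}_{HS}^2\abs{x}^2\,d\nu\le\norm x^2 .
\]
It remains to insert $x=G^\ast e_n$ and to sum over $n$.
\end{proof}

We can now prove the theorem. Put $D=A_1-A_0$ and $\eps_j=\eps/\alpha_j$. The operators $M_j$ and $F(R_j)$ are bounded and commute with $A_j$, so they map $\cD$ into itself. The products below are therefore defined on $\cD$. Their Hilbert-Schmidt norm is that of the continuous extension to $H$, and it is infinite if there is no such extension.

\begin{theorem}\label{ThmMain}
Grant Assumption \ref{Ass} and consider the laws \eqref{EqQ}.
\begin{enumerate}
\item With $M_j=(\eps_j^2R_j^2\bar B_j^{-2}+\Id)^{-1/2}$ we have
\[
\Hel^2(\PP_0,\PP_1)\le\tfrac14\Jef(\PP_0,\PP_1)\le\frac{T^2}8\Big(\norm{M_0Df(2TR_1)M_1}_{HS}^2+\norm{M_1Df(2TR_0)M_0}_{HS}^2\Big).
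\]
\item If $R_0,R_1\preccurlyeq0$, then with $M_j=(\eps^2\abs{R_j}_{T^{-1}}^2\bar B_j^{-2}+\Id)^{-1/2}$ we have
\[
\Hel^2(\PP_0,\PP_1)\le\tfrac14\Jef(\PP_0,\PP_1)\le\frac T{16}\Big(\norm{M_0D\abs{R_1}_{T^{-1}}^{-1/2}M_1}_{HS}^2+\norm{M_1D\abs{R_0}_{T^{-1}}^{-1/2}M_0}_{HS}^2\Big).
\]
\end{enumerate}
If either bound is finite, the laws are equivalent.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item Theorem 3.9 of \citet{PR} consists of these two Hellinger bounds with the constants $T^2/2$ and $T/4$, under the additional hypothesis $\dom(A_j)=\dom(R_j)$.
\item The constant in the first bound on $\Jef$ is optimal. For $H=\R$, $B=1$, $\eps=0$ and $A_j=a_j$, Girsanov's theorem gives
\[
\Jef(\PP_0,\PP_1)=\frac{(a_1-a_0)^2}2\sum_{j=0}^1\int_0^T\E_j[X_t^2]\,dt=\frac{T^2(a_1-a_0)^2}2\sum_{j=0}^1f(2Ta_j)^2,
\]
which is equality.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
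Make choice (I) for (a) and choice (II) for (b), and put $G_j=M_{1-j}DF(R_j)M_j$. In view of \eqref{EqHJ} we have to show
\begin{equation}\label{EqGoal}
\Jef(\PP_0,\PP_1)\le\tfrac12\big(\norm{G_0}_{HS}^2+\norm{G_1}_{HS}^2\big),
\end{equation}
and we may assume that $G_0,G_1$ are Hilbert-Schmidt. Let $K_j$ be the integral operator of Lemma \ref{LemOp}(b) with $G=G_j$. For $v>0$ and $x\in\cD$ we have
\begin{equation}\label{EqKernel}
G_j\Phi_j(v)x=M_{1-j}De^{vA_j}M_jx .
\end{equation}

Equip $\cD$ with the graph norm of $A_0$ or $A_1$. These norms are equivalent by the closed graph theorem, so $D:\cD\to H$ is bounded. For $u\in C([0,T];\cD)$ the function $z=S_1u$ is continuous in $\cD$, is continuously differentiable in $H$ and solves
\[
z'=A_1z+u=A_0z+(u+Dz),\quad z(0)=0 .
\]
Variation of constants \citep[Section 4.2]{Paz} gives $S_1u=S_0(u+DS_1u)$. Exchanging the indices replaces $D$ by $-D$, so $(S_1-S_0)u=S_{1-j}DS_ju$ holds for both $j=0$ and $j=1$. We apply this to $M_ju$ and use $BS_{1-j}=U_{1-j}^\ast M_{1-j}$ from Lemma \ref{LemOp}(a) together with \eqref{EqKernel}:
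\[
B(S_1-S_0)M_ju=U_{1-j}^\ast M_{1-j}DS_jM_ju=U_{1-j}^\ast K_ju .
\]
The two outer expressions are bounded operators applied to $u$, so they agree on all of $L^2(H)$ by density. Consequently,
\begin{align*}
Q_1-Q_0&=B(S_1-S_0)S_1^\ast B^\ast+BS_0(S_1-S_0)^\ast B^\ast\\
&=B(S_1-S_0)M_1U_1+U_0^\ast\big(B(S_1-S_0)M_0\big)^\ast=U_0^\ast(K_1+K_0^\ast)U_1 .
\end{align*}
The kernel of $K_1$ vanishes for $s>t$ and that of $K_0^\ast$ for $s<t$. Hence Lemma \ref{LemOp}(b) gives
\[
\norm{K_1+K_0^\ast}_{HS}^2=\norm{K_1}_{HS}^2+\norm{K_0}_{HS}^2\le\norm{G_1}_{HS}^2+\norm{G_0}_{HS}^2,
\]
and \eqref{EqGoal} follows from Proposition \ref{PropGauss} with $\cG=L^2(H)$ and $K=K_1+K_0^\ast$.
\end{proof}

\appendix
\section{Notation}\label{SecNotation}

We use $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$ and $a_+=a\vee0$. The symbol $\abs r_{T^{-1}}^p$ stands for $(\abs r\vee T^{-1})^p$, also for negative $p$. The norm and scalar product of the Hilbert space at hand are $\norm{\cdot}$ and $\scapro\cdot\cdot$. For an operator $L$, $\norm L$ is the operator norm and $\norm L_{HS}=\trace(L^\ast L)^{1/2}$ the Hilbert-Schmidt norm. The relation $\preccurlyeq$ is the order of selfadjoint operators as quadratic forms.

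Commutation of $A_j$ and $\bar B_j$ means that their spectral measures commute. For bounded $\bar B_j$ this is equivalent to $\bar B_jA_j\subseteq A_j\bar B_j$. Functions of these operators are formed on the complexification of $H$. The operators $M_j$, $F(R_j)$, $\Phi_j(v)$ and $e^{vA_j}$ commute with complex conjugation and are regarded as operators on the real space $H$, which changes neither their norms nor the Hilbert-Schmidt norms above.

\end{document}
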